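# The coupling transition of hard spheres: a proof and an exact criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

In simulations, two copies of the global Metropolis algorithm for hard spheres that share their random numbers merge quickly at low density, but stay apart for exponentially long times at higher density. Only the first regime had been proven, for disks up to packing fraction $\eta=1/12$. We prove that both regimes exist in every dimension $d\ge2$. Coupling takes $O(N\log N)$ steps for $\eta<\frac25 2^{-d}$, and exponential time from $\eta>2^{-d}$ up to close packing. As $d\to\infty$, the transition lies at $\eta=2^{-d-1}$, with exponentially small relative error, and the chain still mixes rapidly beyond it. These results follow from a criterion that compares a local susceptibility of the birth–death algorithm with the number two.

**Keywords:** hard-sphere model, Markov chains, coupling times, damage spreading, dynamic phase transitions

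## 1 Introduction

The simplest way to couple two Monte Carlo simulations is to give them the same random numbers. This "random-share" coupling bounds the mixing time and underlies perfect sampling [1]. It can also fail: a small initial difference, the damage, may invade the system although each copy equilibrates quickly.

Bernard, Chanal and Krauth [2] observed this for hard disks. They found a transition near $\eta=0.13$ for the global Metropolis algorithm, and near $0.29$ for the birth–death algorithm. Hukushima and Krauth [3] refined the first value to $0.128$ by finite-size scaling. They also used path coupling [4] to prove fast coupling for $\eta<1/12$.

Other couplings of the same chain prove rapid mixing for $\eta<2^{-d-1}$ [5], and for disks up to $0.154$ [6]. Grand-canonical methods establish the fluid phase in a wider range [7, 8]. These works do not treat the random-share coupling of the global Metropolis algorithm. To our knowledge, $1/12$ has remained the best bound for it, and the existence of its slow regime has not been proven.

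We set $\rho=2^d\eta$, write $\rho_{\rm cp}$ for its close-packing value, and let $N\to\infty$ at fixed $\rho$. Coupling is *fast* if the mean coupling time is $O(N\log N)$ steps, uniformly in the two initial configurations. It is *slow* if, for some $c>0$, two independent equilibrium configurations are still uncoupled after $e^{cN}$ steps with probability at least $1-e^{-cN}$.

**Theorem 1.** *For the random-share coupling of the global Metropolis algorithm in dimension $d\ge2$:*

1. *Coupling is fast for $\rho<2/5$.*
2. *Coupling is slow for $1<\rho<\rho_{\rm cp}$.*
3. *There is $c>0$ such that, for all large $d$, coupling is fast for $\rho\le\frac12-e^{-cd}$ and slow for $\frac12+e^{-cd}\le\rho<\rho_{\rm cp}$. The mixing time is nevertheless $O(N\log N)$ steps for $\rho\le0.56$.*

For disks, this gives fast coupling for $\eta<1/10$ and slow coupling for $\eta>1/4$.

In Sec. 2, we define the damage susceptibility $\chi$ of the birth–death algorithm and state the criterion (Theorem 2). Section 3 proves the criterion. Section 4 estimates $\chi$, which yields Theorem 1, and shows that slow coupling of disks occurs inside the rigorously known fluid phase. Section 5 lists what remains open.

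## 2 Theoretical foundations

In this section, we fix the model (Subsec. 2.1), establish the equilibrium estimate that we need (Subsec. 2.2), and introduce the susceptibility (Subsec. 2.3).

### 2.1 Hard spheres and the random-share coupling

The centers $X=(x_1,\dots,x_N)$ of spheres of radius $\sigma$ lie in a cubic torus of volume $V$. The halo $B(x)$ is the open ball of radius $r=2\sigma$ around $x$, and $B=B(0)$. We choose units with $|B|=1$, so that $\rho=N/V$. A configuration is legal if no center lies in the halo of another, and $\pi$ is the uniform distribution on legal configurations. The free region $F_X$ is the complement of all halos, and $p(X)=|F_X|/V$.

Each label $k$ proposes, at rate one, a uniform position $u$. The sphere moves there if $u$ avoids the halos of all other spheres. A unit of time is thus a sweep of $N$ steps on average. Two copies $X,Y$ use the same proposals $(k,u)$, and $\mathcal A$ is the generator of the pair. We write $\mathcal D=\{k:x_k\ne y_k\}$ and $D=|\mathcal D|$.

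We also run the algorithm on the set $\Omega^*$ of configurations that are unions of two legal ones. The dynamics preserves $\Omega^*$. In such configurations, any point is covered by at most $K=K(d)$ halos. Constants $c,C>0$ may change from line to line and never depend on $N$.

### 2.2 From the canonical ensemble to Gibbs measures

Legal configurations $\xi\subset\mathbb R^d$ form a compact space in the vague topology. We write $\xi\pm x$ for adding or removing a point, and $\theta_u\xi$ for the translate by $-u$. Gibbs measures at activity $z$ are characterized [9] by
$$
\mathbb E\sum_{x\in\xi}g(x,\xi-x)=z\,\mathbb E\int_{F_\xi}g(x,\xi)\,dx . \tag{1}
$$

For $\rho<\rho_{\rm cp}$, the canonical entropy per volume $s(\rho)$ exists and is concave, and its Legendre transform is the pressure [10]. This also holds on the torus, whose partition function lies between those of two cubes with sides differing by $r$. Choose $z$ so that $-\log z$ is a supergradient of $s$ at $\rho$. The grand-canonical measure $P_z$ on the torus then has exactly $N$ spheres with probability $e^{-o(N)}$.

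Let $\mathcal G_\rho$ be the compact set of translation-invariant Gibbs measures with activity $z$ and density $\rho$. For a periodically extended configuration, put $\bar f(X)=V^{-1}\int f(\theta_uX)\,du$. The following is a form of the equivalence of ensembles (compare [11]).

**Lemma 1.** *The set $\mathcal G_\rho$ is nonempty. For continuous $f$ and $\delta>0$, the average $\bar f(X)$ lies within $\delta$ of $\{\mu(f):\mu\in\mathcal G_\rho\}$, except with $\pi$-probability at most $e^{-cN}$.*

*Proof.* For a continuous local $g$ with compact support in $x$, let $\Delta_g(\xi)$ be the sum in Eq. (1) minus $z$ times the integral. This function is continuous and depends on a bounded ball.

Under $P_z$, each translate of $\Delta_g$ has mean zero given the configuration outside its ball. Take a grid of order $V$ disjoint balls and apply Hoeffding's lemma to them successively. Averaging over shifts of the grid with Jensen's inequality gives $P_z(|\overline{\Delta_g}|>\epsilon)\le e^{-cN}$. This bound survives conditioning on $N$ spheres.

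The map $f\mapsto\bar f(X)$ is a translation-invariant measure of density $\rho$. Among such measures, those of $\mathcal G_\rho$ are exactly the ones that annihilate every $\Delta_g$. By compactness, the complement of any open set containing $\mathcal G_\rho$ is covered by finitely many sets $\{|\mu(\Delta_g)|>\epsilon\}$. Both claims follow. ∎

By Eq. (1), every $\mu\in\mathcal G_\rho$ satisfies
$$
\mu(0\in F)=p:=\rho/z .
$$
Lemma 1, with $f=|B\cap F|$, shows that $p(X)$ concentrates exponentially at $p$. Hence $z$ is determined by $\rho$, and by concavity of $s$ it is continuous in $\rho$. The union bound $p\ge1-\rho$ gives
$$
z\le \rho/(1-\rho)\qquad(\rho<1). \tag{2}
$$
For $z<1$, the Gibbs measure is unique (see [7]).

### 2.3 Birth–death dynamics and the damage susceptibility

In the birth–death algorithm, points are proposed at rate $z$ per unit volume and accepted if they fall in the free region. Each point dies at rate one.

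Call a time-ordered sequence of proposals a *chain* if each lies in the halo of the previous one. During a time $T$, the expected number of chains of length $j$ that start, or end, in a given halo is at most $(zT)^j/j!$. Whether a position $u$ is free at times up to $T$ therefore depends only on the initial points within a random distance $R_u$. This distance is determined by the proposals, and all its exponential moments are finite. In particular, the dynamics is well defined on $\mathbb R^d$.

Equation (1) is the detailed-balance condition, so the reversible measures are exactly the Gibbs measures [12]. Likewise, $\mu_x=\mu(\,\cdot\mid x\in F)$ is reversible when births in $B(x)$ are suppressed.

We couple two copies through the same proposals and lifetimes. A pair state $\omega=(X,Y)$ consists of *common* points and of *defects*, which belong to one copy only. Let $\mathcal L$ be its generator, $n$ the number of defects, and $S=|F_X\triangle F_Y|\le n$. Then
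$$
\tfrac{d}{dt}\mathbb E\,n(\omega_t)=-\mathbb E\,n(\omega_t)+z\,\mathbb E\,S(\omega_t)\le-(1-z)\,\mathbb E\,n(\omega_t). \tag{3}
$$
Starting from $(\xi+x,\xi)$ with $x\in F_\xi$, the expected number of defects that ever exist is
$$
\chi(x,\xi)=\int_0^\infty\mathbb E\,n(\omega_t)\,dt=1+z\int_0^\infty\mathbb E\,S(\omega_t)\,dt .
$$
The *damage susceptibility* is
$$
\chi(\mu)=\mu_0[\chi(0,\cdot)],\qquad \chi=\inf_{\mu\in\mathcal G_\rho}\chi(\mu).
$$

**Theorem 2.** *Let $0<\rho<\rho_{\rm cp}$.*

*(a) If $\chi>2$, coupling is slow. Moreover, if $Y$ is obtained from $X\sim\pi$ by resampling one sphere given the others, the damage survives for a time $e^{cN}$ with probability bounded away from zero.*

*(b) If $\chi<2$ and $z<1$, coupling is fast.*

The number two has a simple origin. Locally, the Metropolis algorithm looks like the birth–death algorithm run at speed $p$. But a move accepted in only one copy creates two defects: one at the proposed position, and one at the sphere's old position, which is typically far away. A defect has $\chi-1$ local descendants on average, and each of them seeds a new cluster elsewhere. The clusters multiply when $\chi-1>1$.

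## 3 Coupling in the global Metropolis algorithm

This section proves Theorem 2. We use the future damage of the birth–death algorithm as a Lyapunov function for the Metropolis algorithm. We compute its drift (Subsec. 3.1), and then treat slow coupling (Subsec. 3.2) and fast coupling (Subsec. 3.3).

### 3.1 Drift of the future damage

Fix a horizon $T$, on which constants may now depend. For the birth–death dynamics started at $\omega$, define
$$
\Psi(\omega)=z\int_0^T(1-t/T)\,\mathbb E\,S(\omega_t)\,dt .
$$
Integration by parts gives
$$
\mathcal L\Psi=-zS+\frac zT\int_0^T\mathbb E\,S(\omega_t)\,dt. \tag{4}
$$
A *local change* inserts a point, deletes a point, or alters the set of copies to which a point belongs. We denote the resulting difference by $\nabla$.

**Lemma 2.** *For $j\le3$ local changes of distinct points at positions $w_1,\dots,w_j$,*
$$
|\nabla_1\cdots\nabla_j\Psi|\le C\exp\Big(-\sum_i|w_i-w_1|\Big).
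$$

*Proof.* Write $S=\int\mathbf 1\{u\in F_X\triangle F_Y\}\,du$, and use the same proposals and lifetimes in all $2^j$ states. The contribution of $u$ cancels unless every $w_i$ is within $R_u$ of $u$. In that case, $|u-w_1|+\sum_i|w_i-w_1|\le5R_u$. Use $\mathbb Ee^{5R_u}\le C$ and integrate over $u$. ∎

Let $W(x)=\sum_{w}e^{-|x-w|}$, where the sum runs over the defects. The function $\Psi$ vanishes when there are no defects. Eliminating the defects one at a time and applying Lemma 2 gives four consequences.

- (L1) $0\le\Psi\le Cn$.
- (L2) Inserting or deleting a common point at $x$ changes $\Psi$ by at most $CW(x)$.
- (L3) The mixed difference of two such changes, at $x$ and $u$, is at most $C\sum_we^{-|x-w|-|u-w|}$.
- (L4) Turning a common point $x$ into a defect changes $\Psi$ by $\Psi(X,X-x)+O(W(x))$.

For (L4), we delete the defects of $Y$, make those of $X$ common, and use the symmetry between the copies.

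A Metropolis pair defines a pair state. Each undamaged label gives a common point, and each damaged label gives two defects, so $n=2D$. Put
$$
m(X)=\frac1N\sum_k\Psi(X,X-x_k),\qquad Q=\sum_{k\in\mathcal D}e^{-|x_k-y_k|}.
$$

The equilibrium value of $m$ is $M_T(\mu)=\mu_0[\Psi(\xi+0,\xi)]$, which increases to $\chi(\mu)-1$ as $T\to\infty$. To apply Lemma 1, take $f(\xi)=\sum_{x\in\xi}g(x)\Psi(\xi,\xi-x)$, with $g$ continuous, compactly supported and of integral one. This $f$ is continuous: a small displacement of finitely many points almost surely changes no acceptance, and distant points are controlled by $R_u$. We have $\mu(f)=\rho M_T(\mu)$ and $\bar f(X)=\rho\,m(X)+o(1)$. Hence $M_T$ is continuous on $\mathcal G_\rho$, and $m(X)$ concentrates exponentially on its range.

**Lemma 3.** *Let $X,Y\in\Omega^*$ and $\mathcal E=D\,|p(X)-p|+D^2/N+Q$. Then*
$$
\mathcal A\Psi=\rho S\,[m(X)-1]+\frac\rho T\int_0^T\mathbb E\,S(\omega_t)\,dt+O(\mathcal E), \tag{5}
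$$
$$
\mathcal AD\le\rho S-pD+C\mathcal E,\qquad \mathcal AQ\le-p(X)\,Q+CD/N. \tag{6}
$$

*Proof.* A proposal $(k,u)$ changes $\Psi$ by at most $C$. If $k\notin\mathcal D$, the change is at most
$$
C\,[W(x_k)+W(u)], \tag{7}
$$
because the proposal either moves a common point, has no effect, or falls in the halo of a defect. In addition, $\sum_kW(x_k)+\int W\le CD$. We may therefore treat each sphere as blocked by its own halo too. This only affects $u\in B(x_k)\cup B(y_k)$, and costs $O(D/N)$.

A proposal now consists of the birth step of $\mathcal L$ at $u$, together with local changes at the old positions of $k$. We replace its total effect by the sum of the separate effects. The mixed differences between $x_k$ and $y_k$ contribute $O(Q)$.

The mixed differences involving $u$ contribute $O(D/N)$ after summing over $k$ and averaging over $u$. For $k\notin\mathcal D$ and $u\in F_X\cap F_Y$, this follows from (L3). In the other cases, $k\in\mathcal D$ or $u\in F_X\triangle F_Y$, it follows from Lemma 2 and $S\le2D$.

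There are three separate effects.

1. Births are proposed at rate $\rho=pz$ per unit volume. They give $p$ times the birth part of $\mathcal L\Psi$.
2. Proposals in $F_X\cap F_Y$ delete each point at rate $p(X)+O(D/N)$. By Lemma 2 and (L2), the absolute effects of all deletions sum to $O(D)$. This gives $p$ times the death part of $\mathcal L\Psi$, up to $O(\mathcal E)$.
3. Proposals in $F_X\triangle F_Y$ turn each common point into a defect at rate $S/V$. By (L4), this gives $\rho S\,m(X)+O(D^2/N)$. Their effect on the old positions of damaged labels is $O(D^2/N)$.

With Eq. (4), this proves Eq. (5).

New labels are damaged at rate at most $\rho S+CD/N$. Each damaged label heals at rate at least $p(X)-S/V$. This proves the bound on $\mathcal AD$.

Each term of $Q$ is removed at rate at least $p(X)$. New terms have the form $e^{-|u-x_k|}$ or $e^{-|u-y_k|}$, where either $k\in\mathcal D$ or $u$ lies in the halo of a defect. Their total mean rate is at most $CD/N$. ∎

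### 3.2 Slow coupling

Assume $\chi>2$. By compactness and monotone convergence, there are $T$ and $\gamma>0$ with $M_T\ge1+2\gamma$ on $\mathcal G_\rho$. Call $X$ *typical* if $m(X)\ge1+\gamma$ and $|p(X)-p|\le\delta$, where $\delta<p/4$ is chosen below.

Equation (5) gives a positive drift only when $S$ is comparable to $D$. This can fail, for example if $Y$ is a relabeling of $X$. We therefore add a term that detects such hidden damage. Let $\nu(u)$ be the number of halos of $Y$ that cover $u$. Define $b\in(0,1)$ by $\frac p2(b^{-1}-1)=2+\rho$, and set
$$
H=\sum_{k\in\mathcal D}\int_{B(x_k)}b^{\nu(u)}\,du\ \ge\ b^KD .
$$

Suppose $Y$ is typical, and consider a term with $|x_k-y_k|\ge2r$ and $\nu=\nu(u)$. It can decrease only through proposals for label $k$ or proposals into $B(u)$. These have total rate at most $1+\rho$. Each of the $\nu$ covering spheres leaves $B(u)$ at rate at least $p/2$. The drift of the term is thus at least
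$$
\nu\,\tfrac p2\,(b^{\nu-1}-b^\nu)-(1+\rho)b^\nu\ \ge\ b^\nu-(2+\rho)\mathbf 1\{\nu=0\}.
$$
If $\nu=0$, then $u\in F_Y\setminus F_X$, and $u$ appears in at most $K$ terms. At most $CQ$ damaged labels have $|x_k-y_k|<2r$, and newly created terms are nonnegative. Hence
$$
\mathcal AH\ge H-(2+\rho)KS-CQ. \tag{8}
$$

Put $\kappa=\rho\gamma/[(2+\rho)K]$ and $c_1=\kappa b^K$, and define
$$
\Phi=\Psi+\kappa H-\lambda Q\ \ge\ c_1D-\lambda Q .
$$
For typical $X$ and $Y$, Eqs. (5), (6) and (8) give
$$
\mathcal A\Phi\ge c_1D-C(\delta D+D^2/N+Q)+\tfrac12\lambda pQ-C\lambda D/N,
$$
with $C$ independent of $\delta$ and $\lambda$. Choose $\lambda$ large and $\delta$ small. Then, for large $N$, we have $\mathcal A\Phi\ge c_1D/2$ whenever $D\le\delta N$.

The jumps of $\Phi$ are bounded. Their absolute values, weighted by their rates, sum to at most $CD$. Indeed, Eq. (7) also holds for $H$, and the jumps of $Q$ were bounded in Lemma 3. For small $\alpha\in(0,1/\lambda]$, a second-order expansion therefore gives $\mathcal Ae^{-\alpha\Phi}\le0$ when $D\le\delta N$.

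If instead $D>\delta N$ and $Q\le c_1\delta N/(2\lambda)$, then $\Phi\ge c_1\delta N/2$. In both cases,
$$
\mathcal Ae^{-\alpha\Phi}\le CNe^{-cN}. \tag{9}
$$

Let both copies have marginal law $\pi$. Let $\zeta$ be the first time at which a copy is atypical or $Q>c_1\delta N/(2\lambda)$. Each copy remains $\pi$-distributed after every step. By Lemma 1, one of them is atypical before time $t$ with probability at most $2(1+Nt)e^{-cN}$.

While $X$ is typical, the argument for Eq. (6) gives $\mathcal Ae^Q\le e^Q(C-pQ/4)\le C$. Thus
$$
\mathbb P(\zeta\le t)\le\big(\mathbb Ee^{Q(0)}+2+CNt\big)e^{-cN}.
$$
At the coupling time $\tau_{\rm coup}$ we have $\Phi=0$. Optional stopping in Eq. (9) therefore yields
$$
\mathbb P(\tau_{\rm coup}\le t)\le\mathbb Ee^{-\alpha\Phi(0)}+\big(\mathbb Ee^{Q(0)}+2+CNt\big)e^{-cN}. \tag{10}
$$

For independent initial configurations, $D(0)=N$, and the labels of $Y$ are a uniform permutation given everything else. Reveal either half of the labels one at a time. Each term of $Q$ then has conditional mean at most $C/N$. The Cauchy–Schwarz inequality gives $\mathbb Ee^{Q(0)}\le C$, and so $\mathbb Ee^{-\alpha\Phi(0)}\le Ce^{-\alpha c_1N}$.

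For one resampled sphere, $D(0)=1$ and $Q(0)\to0$ in probability. Then $\mathbb Ee^{-\alpha\Phi(0)}\le e^{-\alpha c_1}+o(1)$.

Taking $t=e^{c'N}$ with small $c'$ in Eq. (10) proves Theorem 2(a). ∎

### 3.3 Fast coupling

We first show that any initial configuration soon becomes close to equilibrium. For this we use an auxiliary coupling, a variant of the one in [5].

**Lemma 4.** *Let $z<1$. A copy started anywhere in $\Omega^*$ can be coupled to a stationary copy $X'$ so that their Hamming distance $D'$ satisfies, for each fixed $t$,*
$$
\mathbb P\big(D'_t>2Ne^{-(p-\rho)t}\big)\to0,
$$
*uniformly in the starting point. The mixing time is $O(\log N)$ sweeps.*

*Proof.* Update the same label in both copies. Use the same proposal where both would accept. Pair the two regions where only one copy would accept as far as their volumes allow. Each of these regions has volume at most $D'$.

An undamaged label is then damaged at rate at most $D'/V$. A damaged label heals at rate at least $p(X')-D'/V$. The drift of $D'$ is therefore at most $-(p(X')-\rho)D'$.

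Here $p-\rho>0$ because $z<1$, and $p(X')$ concentrates at $p$. The martingale part of $D'$ has variance at most $Nt$. This gives the first claim.

Exponential concentration also gives $\mathbb ED'_t\le Ne^{-(p-\rho)t/2}+CNe^{-cN}$, which proves the second. ∎

Now assume $z<1$ and $\chi=2-2\gamma$ with $\gamma>0$. By Eq. (3), the integral term in Eq. (5) is at most $2\rho D/[T(1-z)]$. Choose $T$ so that this is at most $\gamma pD/2$.

This time, call $X$ typical if $m(X)\le1-\gamma$ and $|p(X)-p|\le\delta$. Put $\Phi=\Psi+\gamma D+\lambda Q$, so that $\gamma D\le\Phi\le CD$. For large $\lambda$ and small $\delta$, Lemma 3 gives
$$
\mathcal A\Phi\le-c\Phi+CD^2/N+CD\,\mathbf 1\{X\text{ atypical}\}. \tag{11}
$$

Moving one sphere changes $p(X)$ and $m(X)$ by at most $C/N$; for $m$ this follows from Lemma 2. By Lemmas 1 and 4, there is thus a time $t_0$, independent of $N$, such that $\mathbb P(X_t\text{ atypical})\to0$ for each $t\ge t_0$. The convergence is uniform over $X_0\in\Omega^*$.

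Start from a pair in $\Omega^*$ with $D=1$. Since $D$ increases at rate at most $2\rho D$, it is dominated by a Yule process, and $\mathbb ED_t^2\le2e^{4\rho t}$. By the Cauchy–Schwarz inequality, the last two terms in Eq. (11) contribute $o(1)$ on any fixed interval $[t_0,t_1]$. Hence
$$
\gamma\,\mathbb ED_{t_1}\le Ce^{2\rho t_0}e^{-c(t_1-t_0)}+o(1).
$$
Fix $t_1$ so that $\mathbb ED_{t_1}\le1/2$ for large $N$.

Any two legal configurations are joined by a path of $D$ single-sphere changes within $\Omega^*$. The triangle inequality gives $\mathbb ED_{t_1}\le D_0/2$. Both end points remain legal, so we may iterate, and
$$
\mathbb P(\tau_{\rm coup}>jt_1)\le N2^{-j}.
$$
This proves Theorem 2(b). ∎

## 4 Damage in the birth–death algorithm

We now bound $\chi$ from above (Subsec. 4.1) and from below (Subsec. 4.2), and evaluate it in high dimension (Subsec. 4.3). We then return to hard disks (Subsec. 4.4).

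### 4.1 An upper bound from path coupling

We use Vigoda's weighted metric [13], which was adapted to hard spheres in [7].

**Proposition 1.** *For $z<2$, we have $\chi(x,\xi)\le(2+z)/(2-z)$.*

*Proof.* We maintain a path between the two copies. Its configurations need not be legal, and all evolve with the same proposals and lifetimes. Each edge has the form $(\xi,\xi+x)$ and carries the weight $1+\frac z2|U|$, where $U=B(x)\cap F_\xi$.

When $x$ dies, the edge disappears. When a point $u\in U$ is born, we insert $\xi+x+u$ between the new end points $\xi+u$ and $\xi+x$.

Let $I=\int_U|(B(u)\cap F_\xi)\setminus B(x)|\,du$. The contributions of one edge to the drift of the total weight are as follows.

- The death of $x$ contributes $-1-\frac z2|U|$.
- Other deaths contribute at most $\frac z2(1-|U|)$.
- Births outside $B(x)$ contribute $-\frac{z^2}2I$.
- Births in $U$ do not increase the weight of the old edge. The new edges contribute $z|U|+\frac{z^2}2I$.

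The sum is at most $-(1-z/2)$. There are at least $n$ edges, and the initial weight is at most $1+z/2$. Integrating over time gives the claim. ∎

If $\rho<2/5$, Eq. (2) gives $z<2/3$, and hence $\chi<2$. This proves Theorem 1(1).

### 4.2 A lower bound from equilibrium correlations

**Lemma 5.** *Let $\mu'$ be an extremal Gibbs measure and $\chi'(x)=\mu'_x[\chi(x,\cdot)]$. Let $f$ be bounded and local, and suppose it changes by at most one when a point is added. Then*
$$
\big|\mu'_x[f(\xi+x)]-\mu'(f)\big|\le\chi'(x). \tag{12}
$$

*Proof.* A bounded nonnegative function that is invariant under the dynamics reweights $\mu'$ into a reversible measure, hence into a Gibbs measure. By extremality, it is constant. The birth–death semigroup is self-adjoint, so it converges in $L^2(\mu')$ to the mean.

Start from $(X_0,Y_0)=(\xi+x,\xi)$ with $\xi\sim\mu'_x$. Since $\mu'_x$ has a bounded density with respect to $\mu'$, the function $y(t)=\mathbb Ef(Y_t)$ tends to $\mu'(f)$.

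While $x$ is alive, $X_t-x$ has law $\mu'_x$. When $x$ dies, $X$ therefore restarts with the law of $Y_0$. Thus
$$
\mathbb Ef(X_t)=e^{-t}\mu'_x[f(\xi+x)]+\int_0^te^{-(t-s)}y(s)\,ds,
$$
and so
$$
\int_0^T\mathbb E[f(X_t)-f(Y_t)]\,dt=(1-e^{-T})\,\mu'_x[f(\xi+x)]-\int_0^Te^{-(T-s)}y(s)\,ds .
$$
Use $|f(X_t)-f(Y_t)|\le n(\omega_t)$ and let $T\to\infty$. ∎

**Proposition 2.** *Every $\mu\in\mathcal G_\rho$ satisfies $\chi(\mu)\ge1+\rho$.*

*Proof.* Assume $\chi(\mu)<\infty$. Decompose $\mu$ into extremal Gibbs measures $\mu'$, with densities $\varrho(x)=z\mu'(x\in F)$. For every $x$, the average of $\varrho(x)\chi'(x)$ over the decomposition is $\rho\chi(\mu)$. Hence $\varrho\chi'$ is locally integrable for almost every $\mu'$.

We first show that such a $\mu'$ has constant density, so that it cannot be a crystal. The argument is a Ward identity in the spirit of [14].

Let $G=\sum_{x\in\xi}g(x)$ with $g\in C_c^\infty$. Let $v$ be a smooth, compactly supported vector field that equals a constant vector $e$ within distance $2r$ of the support of $g$. Let $\Gamma$ be either $1$ or $G$. Apply Eq. (1), then the divergence theorem on $F$, and then Eq. (1) to the point $y$ whose halo bounds $F$:
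$$
\mathbb E\sum_{x\in\xi}\operatorname{div}_x\big(v(x)\Gamma\big)
=-\frac{z^2}{r}\,\mathbb E\int_Fdy\int_{\partial B(y)\cap F}\!dS(x)\;v(x)\cdot(x-y)\,\Gamma(\xi+x+y).
$$
By symmetry in $x$ and $y$, we may replace $v(x)$ by $[v(x)-v(y)]/2$. The integrand then vanishes unless both points lie outside the support of $g$, where $\Gamma(\xi+x+y)=\Gamma(\xi)$. Define
$$
J(\xi)=\sum_{x\in\xi}\operatorname{div}v(x)+\frac{z^2}{2r}\int_Fdy\int_{\partial B(y)\cap F}\!dS(x)\;[v(x)-v(y)]\cdot(x-y).
$$
The choices $\Gamma=1$ and $\Gamma=G$ give $\mu'(J)=0$ and
$$
\int\varrho\;e\cdot\nabla g=-\mu'(GJ)=-\int g(x)\,\varrho(x)\,\mu'_x[J(\xi+x)]\,dx .
$$
Adding a point changes $J$ by at most $C\|\nabla v\|_\infty$. By Lemma 5, the right-hand side is at most $C\|\nabla v\|_\infty\int|g|\varrho\chi'$ in absolute value. Letting $v$ vary ever more slowly makes this arbitrarily small. Hence $\varrho$ is almost everywhere constant.

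Now apply Eq. (12) to
$$
f(\xi)=\mathbf 1\{x\in\xi\}-\#\big(\xi\cap B(x)\setminus\{x\}\big).
$$
This gives $\chi'(x)\ge1+\varrho$. Multiply by $\varrho$, and average over $x\in B$ and over $\mu'$. Jensen's inequality yields $\rho\chi(\mu)\ge\rho+\rho^2$. ∎

Together with Theorem 2(a), this proves Theorem 1(2).

### 4.3 High dimensions

By Theorem 1(2), it suffices to consider $\rho\le1$. Let $d$ be large, $\varepsilon=2(4/5)^{d/2}$, and $f_j=\mathbf 1_B^{*j}$.

**Geometry.** We have $f_2(y)=|B\cap B(y)|\le(1-|y|^2/4r^2)^{d/2}$. Splitting the integral $f_3(0)=\int_Bf_2$ at $|y|^2=4r^2/5$ gives $f_3(0)\le\varepsilon$. The function $f_3$ is maximal at the origin, and further convolutions cannot raise the maximum. Therefore
$$
\int_Bf_j\le\varepsilon\quad(j\ge2),\qquad\int f_2^2\le\varepsilon. \tag{13}
$$
The Fourier transform of $\mathbf 1_B$ is $\Gamma(\frac d2+1)(2/|q|r)^{d/2}J_{d/2}(|q|r)$, where $J_{d/2}$ is the Bessel function. It is positive for $|q|r\le d/2$, and $|J_{d/2}|\le1$. By Stirling's formula,
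$$
\widehat{\mathbf 1_B}\ge-O(\sqrt d)\,(2/e)^{d/2}\ge-\varepsilon. \tag{14}
$$
The same near-positivity underlies the spectral-gap results of [8, 15].

**Activity.** We follow an idea of [16]. Let $A$ be the volume of the part of $B$ not covered by halos of points outside $B$. Given those points, $B$ is empty with probability at least $e^{-zA}$. Moreover, $\mathbb EA\le p+\rho\int_Bf_2$. Jensen's inequality gives
$$
z\le\rho\exp(\rho+\rho z\varepsilon).
$$
The activity is continuous in $\rho$ and tends to zero with $\rho$. It follows that $z<3$ for $\rho\le1$, and that $z<0.99$ for $\rho\le0.56$. Lemma 4 now gives the mixing claim in Theorem 1(3).

**Evolution of the damage.** Fix $\mu\in\mathcal G_\rho$, and write $\langle\cdot\rangle$ for the mean under $\mu_0$. Let $c_t(\xi)$ be the expected number of defects at time $t$, starting from $(\xi+0,\xi)$. Then $e^{-t}\le c_t\le e^{(z-1)t}$.

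A birth at $u\in B\cap F$ produces the pair $(\xi+0,\xi+u)$. Compare both copies with a third one started at $\xi$. The expected damage of this pair is
$$
c_t(\xi)+c_t(\theta_u\xi)-2o_t(\xi,u),
$$
where $o_t$ is the expected number of points at which both copies differ from the third. The backward equation therefore reads
$$
\partial_tc_t=-c_t+\mathcal L^0c_t+z\int_{B\cap F}\big[c_t(\theta_u\xi)-2o_t(\xi,u)\big]\,du. \tag{15}
$$
Here $\mathcal L^0$ is the one-copy generator with births in $B$ suppressed. It preserves $\mu_0$. The differences of $c_t$ are summable by the argument of Lemma 2.

A point counted by $o_t$ is reached by a chain from $0$ and by a chain from $u$. Split these chains at their first common proposal, reached after $i$ and $j$ steps, and let $l$ further steps follow. Then
$$
o_t(\xi,u)\le\sum_{i,j\ge1,\ l\ge0}\frac{(zt)^{i+j+l-1}}{(i-1)!\,(j-1)!\,l!}\,f_{i+j}(u).
$$
By Eq. (13), $\int_{B\cap F}o_t\,du\le zt\,e^{3zt}\varepsilon$.

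Put $a(\xi)=z|B\cap F_\xi|$. By translation invariance, the measure $\mu_0(d\xi)\,\mathbf 1\{u\in B\cap F_\xi\}\,du$ is symmetric under $(\xi,u)\mapsto(\theta_u\xi,-u)$.

**Lower bound.** Divide Eq. (15) by $c_t$ and average. We have $\mathcal L^0c_t/c_t\ge\mathcal L^0\log c_t$, and the right-hand side has mean zero. By the symmetry and $w+1/w\ge2$, the term containing $c_t(\theta_u\xi)/c_t(\xi)$ has mean at least $\langle a\rangle$.

The covariance of the field $\mathbf 1\{u\in F\}$ has a spectral measure of mass at most $p$. By Eq. (14),
$$
\langle a\rangle=\frac zp\int_B\mu(0,u\in F)\,du\ge\rho-z\varepsilon .
$$
Since $z<3$, we obtain
$$
\tfrac d{dt}\langle\log c_t\rangle\ge\rho-1-3\varepsilon-18\,t\,e^{10t}\varepsilon .
$$
For $t\le d/200$, the errors are exponentially small in $d$. Jensen's inequality gives
$$
\chi(\mu)\ge(1-e^{-c'd})\int_0^{d/200}e^{-(1-\rho)t}\,dt .
$$
For small enough $c>0$, this exceeds two whenever $\frac12+e^{-cd}\le\rho\le1$.

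**Upper bound.** Let $\rho\le1/2$, so that $z<0.99$. For $z<1$, the Gibbs measure satisfies the Poincaré inequality [17]
$$
\operatorname{Var}f\le\frac z{1-z}\,\mathbb E\int_F[f(\xi+x)-f(\xi)]^2\,dx .
$$
Adding a point at $x$ changes $a$ by at most $zf_2(x)$, and $\mu(a)=\rho$. With Eq. (13),
$$
\langle(a-\rho)^2\rangle\le\frac{\operatorname{Var}a}{p}\le\frac{z^3\varepsilon}{1-z}.
$$
Average Eq. (15), drop $o_t$, and use the symmetry:
$$
\tfrac d{dt}\langle c_t\rangle\le-\langle c_t\rangle+\langle ac_t\rangle\le-(1-\rho)\langle c_t\rangle+e^{-(1-z)t}\langle|a-\rho|\rangle .
$$
Integration gives $\chi\le(1+C\sqrt\varepsilon)/(1-\rho)$, with $C$ independent of $d$. This is less than two for $\rho\le\frac12-e^{-cd}$.

Theorem 2 now completes the proof of Theorem 1. ∎

### 4.4 Hard disks, physical implications

For disks, the Gibbs measure is unique and the pressure is analytic for $z<7.559$ [8]. Slow coupling already occurs in this range.

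**Proposition 3.** *For $d=2$ and $7\le z<7.559$, we have $\chi>2$.*

*Proof.* The unique Gibbs measure $\mu$ is extremal. Suppose $\chi\le2$. Write the density under $\mu_0$ as $\rho(1+h(x))$, so that $h=-1$ on $B$. Equation (12), applied to sums of one-point functions, gives $1+\rho\int|h|\le2$. Hence $\rho\int_{B^c}|h|\le1-\rho$.

Ginibre's inequality [18] states that the variance of the number of points in a region is at least its mean divided by $1+z$. Thus $1+\rho\int h\ge2\beta$, where $\beta=1/(2+2z)$. The negative part of $h$ therefore satisfies
$$
0\le\rho\int_{B^c}h_-\le1-\rho-\beta .
$$

The number $N_B$ of centers in $B$ is at most five, so
$$
\mathbf 1\{N_B=0\}\ge1-N_B+\tfrac15N_B(N_B-1).
$$
Moreover, $\mathbb E\,N_B(N_B-1)=\rho^2\int_{B^c}(1+h)f_2$, with $f_2\le1$ and $\int_{B^c}f_2=3\sqrt3/(4\pi)>0.413$. Consequently,
$$
\rho/z=p\ge1-\rho+\tfrac15\big[0.413\rho^2-(1-\rho-\beta)\big]\ge\beta+0.0826\rho^2 .
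$$
Maximizing $\rho/z-0.0826\rho^2$ over $\rho$ gives $\beta\le1/(0.3304z^2)$. This is false for $z\ge7$. ∎

At these activities, the coupling time is exponential although no thermodynamic transition separates the system from the dilute gas. Table 1 collects the relevant densities.

| $\eta$ | Statement | Status |
|---|---|---|
| $<1/12$ | fast random-share coupling | proven [3] |
| $<1/10$ | fast random-share coupling | Theorem 1 |
| $\simeq0.128$ | random-share transition | numerical [2, 3] |
| $<0.154$ | rapid mixing, by another coupling | proven [6] |
| $>1/4$ | slow random-share coupling | Theorem 1 |
| $\simeq0.29$ | birth–death transition | numerical [2] |

*Table 1. Coupling densities for hard disks.*

## 5 Conclusion

The random-share coupling of the global Metropolis algorithm has a fast and an exponentially slow regime in every dimension $d\ge2$. The two are distinguished by a local quantity, the damage susceptibility of the birth–death algorithm. The criterion also accounts for the ordering of the two transitions observed in [2]. Damage in the Metropolis algorithm spreads once $\chi>2$, whereas damage in the birth–death algorithm dies out as long as $\chi$ is finite.

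Several points remain open. We have not shown that $\chi$ increases with the density. We therefore confine the change of regime to a window, exponentially narrow in high dimension, without proving that it happens at a single density. The fast half of the criterion requires $z<1$, and the case $\chi=2$ is not covered.

Finally, damage clusters are seeded at uniformly chosen spheres, as in an epidemic on the complete graph. This suggests the mean-field exponents $\phi=3/2$ and $\omega=2$ in the scaling form of [3], where the fitted values are $1.75$ and $1.6$. We state this only as a conjecture.
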